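\documentclass[prl,twocolumn,amsmath,amssymb]{revtex4}
\newcommand\ep{\varepsilon}
\newcommand\tr{\text{Tr}}

\begin{document}

\title{Extent of the second order transition induced by disorder in frustrated magnets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study where impurities turn the first order transition of $O(n)\times O(m)$ frustrated magnets into a second order one. The boundary of this region has been identified with the line on which the disordered fixed point annihilates. We show that this holds only very close to four dimensions: for $4-d<4/(3mn)$ at large $m$ and, at two loops, for $4-d\lesssim0.02$ when $m=2$. Beyond this point the fixed point loses its stability in a subcritical Hopf bifurcation, and the width of the region grows linearly with $4-d$ instead of quadratically. At large $m$ we show that the tricritical behavior near the new boundary is governed by a unique limit cycle. We also construct the stable fixed point directly in $d=3$, near the value of $n$ where the pure transition becomes first order, by an expansion in $\alpha/\nu\simeq0.15$ under stated assumptions. Its exponent $\nu$ obeys the bound $\nu\geq2/d$.
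\end{abstract}

\maketitle

Quenched impurities act on continuous and discontinuous phase transitions in different ways. A continuous transition changes its universality class when the specific heat exponent $\alpha$ is positive \cite{harris}, and the new correlation length exponent obeys $\nu\geq2/d$ \cite{chayes}. A discontinuous transition is weakened \cite{imry}, and its latent heat vanishes in $d\leq2$ \cite{aw}. In higher dimensions the outcome depends on the model \cite{cardy}, and it may depend on the amount of disorder, as it does in superconductors \cite{boyanovsky}.

Stacked triangular antiferromagnets and helimagnets are natural systems in which to ask this question \cite{review}. Their order parameter is an $n\times m$ matrix, with $m=2$ and $n$ the number of spin components. In the pure model a stable fixed point $P^+$ annihilates with an unstable one when $n$ decreases to a value $n_p(d)$, below which the transition is of first order. The six-loop $\ep$ expansion gives $n_p(3)=5.96(19)$ \cite{kompaniets}. Functional methods \cite{frg} and the conformal bootstrap \cite{reehorst} also place $n_p(3)$ above the physical values $n=2,3$, although fixed-dimension series find a fixed point there \cite{prvfd}.

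Tissier proposed that dilution makes this transition continuous \cite{tissier}. With a truncation of the effective average action in $d=3$, he found a stable disordered fixed point for $n\lesssim5.5$. Its exponent $\nu$ hardly depends on $n$, but lies below the bound $2/3$. Serreau and Tissier then treated the problem at two loops in $d=4-\ep$ \cite{st}, and theirs is the most complete analysis known to us. A disordered fixed point $D^+$ takes over the stability of $P^+$ at $n=n_s$, and annihilates with a partner $D^-$ at $n=n_d$. For $m=2$,
\begin{equation}
n_s-n_p\simeq0.103\,\ep^2,\qquad n_s-n_d\simeq44.5\,\ep^2 .
\label{window}
\end{equation}
They concluded that $D^+$ governs the transition for all $n_d<n<n_s$. As a rough indication, they noted that this interval contains $n=2,3$ at $\ep=1$. The eigenvalues of the stability matrix and the basin of attraction of $D^+$ were not given.

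In this letter we compute both, and find that this phase diagram has to be changed. Beyond a very small value of $\ep$, $D^+$ becomes unstable before it reaches $n_d$. We locate the true boundary and describe the flow around it. The analysis is asymptotically exact when $\ep\to0$ and $m\to\infty$ at fixed $mn\ep$, and is a two-loop one for $m=2$. Since it removes the support that Eq.~(\ref{window}) gave to a transition in $d=3$, we then give a separate derivation in that dimension. The bifurcations that we meet are known in other renormalization group flows, namely with correlated disorder \cite{weinrib}, in the random Abelian Higgs model \cite{athorne} and in nonunitary matrix models \cite{jepsen}.

We start from the replicated action of Ref.~\cite{tissier},
\begin{equation}
\begin{split}
\mathcal S=\int d^dx\Big\{&\sum_{l=1}^o\Big[\frac12\tr(\partial\,{}^t\!\phi_l\,\partial\phi_l)+\frac{r_0}2\rho_l\\
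&+\frac{u_1}8\rho_l^2+\frac{u_2}4\tau_l\Big]+\frac{u_3}8\Big(\sum_{l=1}^o\rho_l\Big)^2\Big\},
\end{split}
\end{equation}
where $\rho=\tr({}^t\!\phi\phi)$, $\tau=\tr[({}^t\!\phi\phi)^2]$ and $o\to0$. We take $m\geq2$, treat $n$ as a continuous parameter, and set
\begin{equation}
v=\frac{u_2}{8\pi^2},\qquad t=\frac{u_1}{2u_2},\qquad w=-\frac{u_3}{16\pi^2}.
\end{equation}
Noncollinear order corresponds to $v>0$, and a positive variance of the disorder to $w>0$. With $N=mn$ and $\sigma=m+n-2$, we introduce the polynomials
\begin{align}
B&=12t+\sigma+6,\qquad P=(N-4)t^2+\sigma t+3,\nonumber\\
Q&=4(N-10)t^3-36t^2+(N-2\sigma+14)t+3\sigma+15,\nonumber\\
C&=(5N+82)t^2+(22\sigma+102)t+\tfrac32(N+3\sigma+23).\nonumber
\end{align}
A prime on them denotes $\partial_t$. Let $\ell$ be the logarithm of the length scale, and $(\beta_v,\beta_t,\beta_w)=-d(\ln v,t,\ln w)/d\ell$. The two-loop functions in Eq.~(5) of Ref.~\cite{st} become
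\begin{equation}
\begin{aligned}
\beta_v&=-\ep+vB-12w+b_v,\\
\beta_t&=vP+b_t,\\
\beta_w&=-\ep+v(B+P')-8w+b_w,
\end{aligned}
\label{beta}
\end{equation}
with the two-loop terms
\begin{equation}
\begin{aligned}
b_v&=-v^2C+wv(17B+5P')-82w^2,\\
b_t&=-v^2Q+12wvP,\\
b_w&=-v^2(C+Q'-12P)+11wv(B+P')-42w^2 .
\end{aligned}
\end{equation}
At one loop the disordered fixed points satisfy
\begin{equation}
P=0,\qquad vP'=-4w,\qquad vB=\ep+12w .
\label{oneloop}
\end{equation}
They form a branch which leaves the plane $w=0$ at $n_0=n_p(4)$, where $\sigma^2=12(N-4)$ and $t=t_0=-6/\sigma$ \footnote{For $m=2$, dilution also couples to the traceless part of ${}^t\!\phi\phi$, through its harmonic at twice the ordering wave vector. This operator has the one-loop anomalous dimension $(2t+n+1)v$. The corresponding variance has the eigenvalue $-\sqrt{2/3}\,\ep$ at $n_0$, and is irrelevant.}. At this point we define
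\begin{equation}
a=12\ep^2Q/B^3 .
\end{equation}
For $m=2$ one finds $a=(\sqrt6-1)\ep^2/25$, which is the known value of $\alpha/\nu$ for the pure model at $n_p$ \cite{prv,st}. For large $m$ one has $B\simeq\sigma$, $Q\simeq5\sigma/2$ and $Q'\simeq N\simeq\sigma^2/12$, so that
\begin{equation}
a\simeq\frac{5\ep^2}{2N},\qquad v^2Q'\simeq\frac{\ep^2}{12}.
\label{largem}
\end{equation}
The difference between $d-2/\nu$ and $\beta_w$ vanishes at $w=0$, by the Harris argument, and equals $4w$ at one loop. Hence $d-2/\nu=4w[1+O(\ep)]$ on the branch.

We now compute the eigenvalues of the stability matrix $J=\partial(\beta_v,\beta_t,\beta_w)/\partial(\ln v,t,\ln w)$. At one loop,
\begin{equation}
J=\begin{pmatrix}\ep+12w&12v&-12w\\0&-4w&0\\ \ep+8w&2(N+2)v&-8w\end{pmatrix},
\end{equation}
with eigenvalues $\omega_0=\ep$ and $\omega_\pm=\pm4w$. Stability requires that $\Sigma=\omega_++\omega_-$ and $\Pi=\omega_+\omega_-$ both be positive. The lines $n_s$ and $n_d$ are zeros of $\Pi$. The sum $\Sigma$ vanishes identically at one loop, so its sign is decided at two loops.

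The right and left eigenvectors for $\omega_0$ are $\mathbf e=(1,0,1)$ and
\begin{equation}
\mathbf l=\Big(\ep+8w,\;12v\,\frac{\ep-2(N-2)w}{\ep+4w},\;-12w\Big).
\end{equation}
Each loop order is homogeneous in $(v,w)$. At a two-loop fixed point we therefore have $J\mathbf e=\ep\,\mathbf e+\mathbf b$, with $\mathbf b=(b_v,b_t,b_w)$, and
\begin{equation}
\omega_0=\ep+\frac{\mathbf l\cdot\mathbf b}{\ep-4w}+O(\ep^3).
\end{equation}
We use $\beta_w=0$ in the one-loop part of the trace, and Eq.~(\ref{oneloop}) in the two-loop terms. To the same accuracy,
\begin{equation}
\begin{aligned}
\tr J&=\ep+b_v-8w^2,\\
b_w-b_v&=-v^2Q'-6\ep w-56w^2 .
\end{aligned}
\end{equation}
Subtracting $\omega_0$ from the trace gives
\begin{equation}
\begin{split}
\Sigma={}&12v^3Q\,\frac{\ep-2(N-2)w}{\ep^2-16w^2}-8w^2\\
&-12w\,\frac{v^2Q'+6\ep w+56w^2}{\ep-4w}+O(\ep^3).
\end{split}
\label{sigma}
\end{equation}
For the determinant, we replace the first column of $J$ by $J\mathbf e$ and subtract the first row from the third. The equality $\beta_w=\beta_v$ implies $\partial_t\beta_t=-4w+O(\ep w,\ep^3)$. The leading entries are then
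\begin{equation}
\det J\simeq\begin{vmatrix}\ep&12v&-12w\\-v^2Q&-4w&0\\b_w-b_v&2(N-4)v&4w\end{vmatrix},
\end{equation}
and we obtain
\begin{equation}
\Pi=24(N-2)\frac{v^3Q}{\ep}\,w-16w^2+O(\ep w^2,\ep^3w).
\label{pi}
\end{equation}

A first consequence concerns $\nu$. On the branch, $Q$ and $Q'$ are positive \footnote{From $P=0$ one gets $P'=-\sigma-6/t$ and $0<-(N-4)t<\sigma$. Since $\sigma>21$, the condition $\ep/v=B+3P'>0$ gives $-t<9/(\sigma-3)<1/2$. It follows that $Q>\sigma+6$. Each term of $Q'$ is positive, because $N-2\sigma=(m-2)(n-2)$.}. Stability requires the Hurwitz determinant $(\omega_0+\omega_+)(\omega_0+\omega_-)\Sigma\simeq(\ep^2-16w^2)\Sigma$ to be positive. By Eq.~(\ref{sigma}) it is negative as soon as $2(N-2)w\geq\ep$. At this order a stable disordered fixed point therefore satisfies
\begin{equation}
0<d-\frac2\nu<\frac{2\ep}{N-2}.
\label{nubound}
\end{equation}
Thus $\nu$ cannot move far from $2/d$ while the fixed point remains stable. This offers an explanation for the weak dependence on $n$ noticed in Ref.~\cite{tissier}.

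We next locate the zero of $\Sigma$ in the limit
\begin{equation}
\ep\to0,\quad m\to\infty,\quad N\ep\ \text{fixed},\quad w=O(\ep^2).
\label{limit}
\end{equation}
In the variables $\sigma v$, $\sigma t$ and $w$, each loop order has a finite limit when $m\to\infty$ at fixed $n/m$. This is the usual counting for matrix fields, together with the fact that index loops attached only by $w$ vertices vanish with $o$. Our error terms are therefore uniform in $m$.

One of them needs care. In the limit (\ref{limit}), $a$ is of order $\ep^3$, like the remainder in Eq.~(\ref{sigma}). Up to $O(\ep^4)$ this remainder can be evaluated at $w=0$, that is at $n_s$. There $\alpha=0$, and $\Sigma$ is the small correction exponent $\omega_2$ of $P^+$. At $m=\infty$ the dimension of $\rho^2$ is twice that of $\rho$, so that $\omega_2=-\alpha/\nu$ to all orders \cite{pomoni}. The coefficient of $\ep^3$ in the remainder thus tends to zero with $1/m$. Equations (\ref{largem}), (\ref{sigma}) and (\ref{pi}) give
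\begin{equation}
\Sigma=a-6\ep w+o(\ep^3),\qquad \Pi\simeq2Aw-16w^2,
\label{sp}
\end{equation}
where $A=(N-2)a$. In terms of $W=4w/A$, the annihilation occurs at $W=1/2$, while $\Sigma$ changes sign at
\begin{equation}
W_h=\frac2{3N\ep}.
\end{equation}
For $\ep>\ep_c=4/(3N)$ the sign change comes first. The eigenvalues $\omega_\pm$ then cross the imaginary axis at $\pm i\sqrt\Pi$, which is a Hopf bifurcation. We show below that $n_s-n$ is proportional to $W(1-W)$. The fixed point $D^+$ is therefore stable precisely for $n_h<n<n_s$, with
\begin{equation}
\frac{n_s-n_h}{n_s-n_d}=\frac8{3N\ep}\Big(1-\frac2{3N\ep}\Big),\qquad\ep>\ep_c .
\label{hopf}
\end{equation}
The width $n_s-n_h$ is linear in $\ep$, and covers a vanishing fraction of the interval $(n_d,n_s)$ when $N\ep$ is large.

\begin{table}[t]
\caption{Equations (\ref{oneloop}), (\ref{sigma}) and (\ref{pi}) evaluated for $m=2$. The column $n$ is the one-loop value. The product $\Pi$ is positive for $\ep>\ep_f$.}
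\label{tab}
\begin{ruledtabular}
\begin{tabular}{ccccc}
$t$&$n$&$w/\ep$&$\Sigma/\ep^2$&$\ep_f$\\ \hline
$t_0$&21.798&0&$0.0580$&0\\
$-0.284$&21.823&0.0078&$0.0084$&0.0197\\
$-0.285$&21.829&0.0088&$-0.0009$&0.0215\\
$-0.309$&22.180&0.0427&$-0.95$&0.0408
\end{tabular}
\end{ruledtabular}
\end{table}

For $m=2$ we have $N\simeq44$, and we use Eqs.~(\ref{sigma}) and (\ref{pi}) without expanding in $1/m$. The branch is parametrized by $n=(4t^2-3)/(2t^2+t)$, $w/v=-P'/4$ and $\ep/v=B+3P'$. The condition $\Pi>0$ reads
\begin{equation}
\ep>\ep_f(t)=\frac{-P'(B+3P')^2}{6(N-2)Q}.
\end{equation}
Table~\ref{tab} shows that $\Sigma$ vanishes at $w\simeq0.0087\,\ep$, which gives $\ep_c\simeq0.02$. This is a two-loop estimate, but at a value of $\ep$ where higher orders should be small. Moreover $\ep_f$ has a maximum, close to $0.04$, near $t=-0.309$. At this order the annihilation line does not continue beyond $\ep\simeq0.04$.

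Along the branch, $n_s-n$ is the sum of a one-loop shift, equal to $-0.03$ at the zero of $\Sigma$, and of the two-loop term $16(n_s-n_d)w/A\simeq295\,w$. The boundary is therefore
\begin{equation}
n_s-n_h\approx2.6\,\ep-0.03\qquad(0.02\lesssim\ep\ll1),
\label{hopf2}
\end{equation}
in place of $44.5\,\ep^2$.

We now turn to the flow away from the fixed points. With $y=v/w$ and the time $d\theta=v\,d\ell$, the one-loop part of Eq.~(\ref{beta}) gives
\begin{equation}
\frac{dt}{d\theta}=-P,\qquad\frac{dy}{d\theta}=P'y+4 .
\label{ham}
\end{equation}
This system is Hamiltonian, with energy $Py+4t$, which is why $\Sigma$ vanishes at one loop. Higher orders supply the friction.

Consider the region where $t/t_0-1=O(\ep)$, while $w$ and $n/n_p-1$ are $O(\ep^2)$. The coupling $v$ relaxes at the rate $\ep$, and the other two evolve at rates $O(\ep^2)$. The flow thus reduces to a two-dimensional center manifold \cite{gh}, on which $vB=\ep+12w+\text{const}\times\ep^2+O(\ep^3)$. Let $t_c$ be the minimum of $P-\ep Q/B$, let $v_0=\ep/B(t_0)$, and set $x=(N-4)v_0(t-t_c)$. To leading order,
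\begin{align}
P-vQ&=(N-4)(t-t_c)^2-12wQ/B+\text{const},\nonumber\\
vP'-v^2Q'&=2x-a.\nonumber
\end{align}
Inserting these in $\beta_t$ and in $\beta_w-\beta_v$, we find for any $m$
\begin{equation}
\begin{aligned}
dx/d\ell&=-\mu-x^2+(N-4)aw,\\
dw/d\ell&=w\,(a-2x-4w),
\end{aligned}
\label{slow}
\end{equation}
with relative corrections $O(\ep)$. The constant $\mu$ absorbs the three-loop term. It vanishes at $n_p$ by definition, and is proportional to $n_p-n$.

Set $W=4w/A=Y^{-2}$ and $s=A\ell/2$. Then $p=dY/ds=Y(2x+4w-a)/A$, and a second differentiation gives
\begin{gather}
\frac{d^2Y}{ds^2}+f\,\frac{dY}{ds}=-\frac{dU}{dY}=-Y\,G(W),\label{newton}\\
U=\frac{MY^2}2-\ln Y-\frac1{2Y^2},\quad G=M-W+W^2,\nonumber
\end{gather}
with $f=2/(N-2)$ and $M=(4\mu+a^2)/A^2$. This describes a damped particle. For $0<M<1/4$ the potential has a well at $W_*=(1-\sqrt{1-4M})/2$, which is $D^+$, and a barrier at $W=1-W_*$, which is $D^-$. Hence $4M=(n_s-n)/(n_s-n_d)$, as used in Eq.~(\ref{hopf}). Setting $\mu=0$ gives $(n_s-n_d)/(n_s-n_p)=(N-2)^2/4$, in agreement with Eq.~(\ref{window}).

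A particle which crosses the barrier falls to $Y=0$, and $x\to-\infty$. This is the direction of the runaway of the pure model, and we interpret it as usual as a first order transition. When $\ep\to0$ at fixed $m$, the energy $E=p^2/2+U$ decreases, there is no cycle, and $D^+$ attracts the whole well. The picture of Ref.~\cite{st} is correct in that limit.

In the limit (\ref{limit}), however, $f$ is of order $\ep$ and competes with the neglected terms. The motion is then a weak perturbation of a conservative one. To first order, the energy gained in one turn is the integral of the divergence of the flow over the interior of the orbit \cite{gh}. We define $W$ and $s$ exactly by $W=4v_0/(Ay)$ and $s=A\theta/2v_0$, so that $dY\,dp$ is a constant multiple of $dt\,dy$.

By Eq.~(\ref{ham}) the one-loop terms do not contribute to the divergence. Per unit $\ell$, the divergence is therefore $\ep^2$ times a smooth function of $t$, $w/\ep$, $n$ and $\ep$. In our region it is affine in $x$ and $w$, and independent of $n$, up to $O(\ep^4)$. As $n$ varies, the fixed points sweep the line $p=0$, and on this line the divergence equals $-\Sigma$. By Eq.~(\ref{sp}) it is thus $6\ep w-a$ plus a multiple of $p/Y$. The latter term is odd in $p$ and integrates to zero. The gain per turn is
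\begin{equation}
\delta E\simeq\frac{2\mathcal A(E)}N\Big(\frac{\overline W(E)}{W_h}-1\Big),
\label{melnikov}
\end{equation}
where $\mathcal A$ is the area enclosed by the orbit and $\overline W$ is the mean of $W$ over this area.

We now prove that $d\overline W/dE>0$, by comparing turning points as in Ref.~\cite{li}. Let $W_2<W_*<W_1$ be the values of $W$ at the turning points of energy $h$, and $L(h)$ their distance in $Y$. Let $\xi(h)$ be the mean of $W_1$ and $W_2$ with weights $1/|dU/dY|$. Then
\begin{equation}
\overline W(E)=\frac{\int^E\xi(h)\sqrt{E-h}\,dL(h)}{\int^E\sqrt{E-h}\,dL(h)} .
\end{equation}
The derivative of this ratio is half the covariance of $\xi(h)$ and $1/(E-h)$, so it suffices to show that $\xi$ increases. For any constant $k$,
\begin{equation}
(\xi-k)\frac{dL}{dh}=\psi_k(W_1)-\psi_k(W_2),
\label{psi}
\end{equation}
where $\psi_k(W)=\sqrt W(k-W)/G(W)$. For $k=W_*$ this function is $\sqrt W/(1-W_*-W)$, which increases with $W$. Hence $W_*<\xi<W_1$.

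Now fix $h$ and take $k=\xi(h)$. The two values of $\psi_k$ are then equal and positive, and $\gamma=-G(k)$ lies in $(0,k)$. Using $dW/dh=-2W^2/G$ at either turning point, we find
\begin{equation}
\frac{d\psi_k}{dh}=\psi_k^3\Big[1+\frac{z^2+\gamma(3z+2k)}{z^3}\Big],\quad z=W-k .
\end{equation}
The numerator is positive for $z>-k$. This is clear if $3z+2k\geq0$, and otherwise it exceeds $(z+k)(z+2k)$. The bracket is thus larger than one at $W_1$ and smaller than one at $W_2$. Differentiating Eq.~(\ref{psi}) gives $d\xi/dh>0$, as required.

The function $\overline W$ therefore rises from $W_*$ at the bottom of the well to a value $W_b$ on the orbit through the barrier. Equation (\ref{melnikov}) leaves three cases.

(i) If $W_h>W_b$, all closed orbits lose energy. The basin of $D^+$ is bounded by the trajectories ending at $D^-$, which is an ordinary tricritical point.

(ii) If $W_*<W_h<W_b$, there is exactly one limit cycle. It is repulsive, and the basin of $D^+$ is its interior. The end of the second order line is then governed by the cycle, so that the tricritical power laws have a log-periodic modulation. Near $n_h$ its period in $\ell$ is $2\pi/\sqrt\Pi$. This case occurs just above $n_h$ for every $N\ep>4/3$.

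(iii) If $W_h<W_*$, that is for $n<n_h$, all closed orbits gain energy and the flow escapes over the barrier. The Hopf bifurcation is subcritical, and no attractor replaces $D^+$ in this region \footnote{A first order region does not contradict Ref.~\cite{aw}, a concern raised in Ref.~\cite{st}. The extension of that theorem to $d\leq4$ concerns random fields that break a continuous symmetry, and does not constrain the latent heat of a diluted magnet.}.

We finally consider $d=3$. Here we expand around the pure fixed point at $n_p$, and $a$ now denotes the exact value of $\alpha/\nu=2/\nu-d$ at that point. The five-loop result $\nu(n_p)=0.635(4)$ \cite{calabrese} gives $a=0.15(2)$. This is comparable to the Ising value $0.17$, for which an expansion in $\alpha/\nu$ has been used \cite{ksd}. We follow the operator product method of Refs.~\cite{ludwig,cardy,ksd}, adding the operator $\mathcal O$ which is marginal at $n_p$. We assume that the pure fixed point is conformal, and that all couplings other than those below and the temperature are irrelevant.

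Let $\mathcal E$ be the energy operator. With unit normalization, we write $c_1$, $c_2$ and $c_3$ for the coefficients of $\langle\mathcal{EEE}\rangle$, $\langle\mathcal{EEO}\rangle$ and $\langle\mathcal{OOO}\rangle$. The perturbation is $g\sum_l\mathcal O_l-\Delta\,\mathcal D$, with $\mathcal D=\sum_{l\neq l'}\mathcal E_l\mathcal E_{l'}$. Counting replica indices gives the products that we need:
\begin{align}
\mathcal D\times\mathcal D&\ni[4(o-2)+2c_1^2]\,\mathcal D+4(o-1)c_2\textstyle\sum_l\mathcal O_l,\nonumber\\
\textstyle\sum_l\mathcal O_l\times\mathcal D&\ni2c_2\,\mathcal D,\nonumber\\
\textstyle\sum_l\mathcal E_l\times\mathcal D&\ni2(o-1)\textstyle\sum_l\mathcal E_l .\nonumber
\end{align}
The rule $dg_k/d\ell=y_kg_k-\sum_{ij}c_{ijk}g_ig_j$ \cite{cardy} gives, at $o=0$,
\begin{equation}
\begin{aligned}
dg/d\ell&=-\mu/c_3-c_3g^2+4c_2\Delta^2,\\
d\Delta/d\ell&=\Delta\,[a-4c_2g-(8-2c_1^2)\Delta],\\
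2/\nu&=d+a-4c_2g-8\Delta .
\end{aligned}
\label{cpt}
\end{equation}
These are the leading terms for $g,\Delta=O(a)$ and $\mu=O(a^2)$. The pure transition is of first order for $\mu>0$. We define
\begin{equation}
r=\frac{2c_2}{c_3},\quad\Gamma=\frac{8rc_2^2}{(4-c_1^2)^2},\quad\delta=(8-2c_1^2)\Delta .
\end{equation}
At a disordered fixed point $4c_2g=a-\delta$, and Eq.~(\ref{cpt}) yields
\begin{equation}
\begin{aligned}
4r^2\mu&=\Gamma\delta^2-(a-\delta)^2,&d-\frac2\nu&=\frac{c_1^2\,\delta}{4-c_1^2},\\
r\Sigma&=a-(1-r)\delta,&r\Pi&=\delta\,[a-(1-\Gamma)\delta].
\end{aligned}
\label{general}
\end{equation}
Suppose that $a>0$, $r>0$ and $c_1^2<4$. For all $0<\delta\leq a$ the fixed point then has $\Delta>0$, is stable, and satisfies $\nu\geq2/d$. It lies at $\mu>0$ when $\delta>a/(1+\sqrt\Gamma)$. Disorder thus induces a second order transition below $n_p$, whatever the precise values of the $c_i$. The two ways of losing stability also reappear: at this order a Hopf bifurcation comes first when $r<\min(1,\Gamma)$.

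The ratio $r$ can be read off the pure exponents, since Eq.~(\ref{cpt}) gives $2/\nu-d=a-r\omega_2$ at $P^+$. The six-loop values $\nu=0.713(8)$ and $\omega_2=0.34(2)$ at $n=7$ \cite{kompaniets} give $r\approx1.0$. The inequality $c_1^2<4$ remains an assumption. It is a mild one, since the free-field value is $8/N\simeq0.7$ and the inequality holds even for the Ising model \cite{ksd}.

Equation (\ref{general}) also provides an independent check of the two-loop results. Near $d=4$, Wick contractions give $c_1^2=8/N$ and $c_2^2=2-8/N$, while $r\simeq1$. Matching $\nu$ fixes $\delta=2(N-2)w$, and we recover $\Pi$ of Eq.~(\ref{sp}). For $\Sigma$ we need the first correction to $r$. The stability matrix of Eq.~(\ref{beta}) at $w=0$ gives $2/\nu-d=-\omega_2+12v^3Q/(\ep-\omega_2)$. Expanding in $\omega_2\simeq vP'$, with $v\simeq\ep/B$, we find
\begin{equation}
1-r=\frac a\ep+\frac{6(v^2Q'-3a)}{(N-4)\,\ep}.
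\end{equation}
The predicted slope $d\Sigma/dw=-2(N-2)(1-r)$ at $w=0$ coincides with that of Eq.~(\ref{sigma}) for every $m$. It equals $-3.98\,\ep$ for $m=2$ and $-6\ep$ at large $m$. The term responsible for the instability thus follows from the exponents of the pure model alone.

For an indicative estimate at $n=n_p(3)$ we use $a=0.15$, $r=1$ and the free-field values of $c_1$ and $c_2$ at $N=12$. This gives $\nu\approx0.67$ and $\omega_\pm\approx0.075\,(1\pm i)$, so that corrections to scaling should decay slowly and oscillate.

Below $n_p$ a finite amount of disorder is needed. The pure flow crosses the region of small $g$ in a time $\pi/\sqrt\mu$, which is the logarithm of the correlation length $\xi_0$ at the pure transition. By Eq.~(\ref{cpt}), a small $\Delta$ varies along it as $e^{a\ell}(\mu+c_3^2g^2)^r$, and is amplified only by a factor of order $\xi_0^{\,a}$. Disorder much weaker than $\xi_0^{-a}$ therefore does not stop the runaway.

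In conclusion, the second order region induced by disorder ends on the annihilation line only in the immediate vicinity of four dimensions. Farther away in the perturbative regime it ends on the Hopf line of Eqs.~(\ref{hopf}) and (\ref{hopf2}). At large $m$, where the analysis is asymptotically exact, a limit cycle controls the tricritical behavior near this line. In $d=3$ the region exists below $n_p$ to leading order in $\alpha/\nu$, under the assumptions stated above.

We have not established whether this region reaches $n=2$ or $3$. Setting $\ep=1$ in Eq.~(\ref{hopf2}) would give $n_h\approx3.4$. This extrapolation is not controlled, but it suggests that the physical magnets lie near the boundary rather than deep inside the region. The question could be decided by following the real part of $\omega_\pm$ in functional calculations beyond the truncation of Ref.~\cite{tissier}. Simulations of diluted models with $n=5$ or $6$ would test Eq.~(\ref{general}).

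\begin{thebibliography}{99}
\bibitem{harris} A. B. Harris, J. Phys. C {\bf 7}, 1671 (1974).
\bibitem{chayes} J. T. Chayes, L. Chayes, D. S. Fisher, and T. Spencer, Phys. Rev. Lett. {\bf 57}, 2999 (1986).
\bibitem{imry} Y. Imry and M. Wortis, Phys. Rev. B {\bf 19}, 3580 (1979).
\bibitem{aw} M. Aizenman and J. Wehr, Phys. Rev. Lett. {\bf 62}, 2503 (1989).
\bibitem{cardy} J. Cardy, J. Phys. A {\bf 29}, 1897 (1996), cond-mat/9511112.
\bibitem{boyanovsky} D. Boyanovsky and J. L. Cardy, Phys. Rev. B {\bf 25}, 7058 (1982).
\bibitem{review} B. Delamotte, D. Mouhanna, and M. Tissier, Phys. Rev. B {\bf 69}, 134413 (2004).
\bibitem{kompaniets} M. V. Kompaniets, A. Kudlis, and A. I. Sokolov, Nucl. Phys. B {\bf 950}, 114874 (2020).
\bibitem{frg} C. A. S\'anchez-Villalobos, B. Delamotte, and N. Wschebor, Phys. Rev. E {\bf 111}, 034104 (2025); C. A. S\'anchez-Villalobos and A. Codello, arXiv:2612.37802.
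\bibitem{reehorst} M. Reehorst, S. Rychkov, B. Sirois, and B. C. van Rees, SciPost Phys. {\bf 18}, 060 (2025).
\bibitem{prvfd} A. Pelissetto, P. Rossi, and E. Vicari, Phys. Rev. B {\bf 63}, 140414 (2001).
\bibitem{tissier} M. Tissier, cond-mat/0203370.
\bibitem{st} J. Serreau and M. Tissier, cond-mat/0205048.
\bibitem{weinrib} A. Weinrib and B. I. Halperin, Phys. Rev. B {\bf 27}, 413 (1983).
\bibitem{athorne} C. Athorne and I. D. Lawrie, Nucl. Phys. B {\bf 265}, 551 (1986).
\bibitem{jepsen} C. B. Jepsen and F. K. Popov, Phys. Rev. Lett. {\bf 127}, 141602 (2021).
\bibitem{prv} A. Pelissetto, P. Rossi, and E. Vicari, Nucl. Phys. B {\bf 607}, 605 (2001).
\bibitem{pomoni} E. Pomoni and L. Rastelli, JHEP {\bf 04}, 020 (2009).
\bibitem{gh} J. Guckenheimer and P. Holmes, {\it Nonlinear Oscillations, Dynamical Systems, and Bifurcations of Vector Fields} (Springer, New York, 1983), Chaps.~3 and 4.
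\bibitem{li} C. Li and Z.-F. Zhang, J. Differential Equations {\bf 124}, 407 (1996).
\bibitem{calabrese} P. Calabrese and P. Parruccini, Nucl. Phys. B {\bf 679}, 568 (2004), cond-mat/0308037, Table~V.
\bibitem{ksd} Z. Komargodski and D. Simmons-Duffin, J. Phys. A {\bf 50}, 154001 (2017).
\bibitem{ludwig} A. W. W. Ludwig, Nucl. Phys. B {\bf 285}, 97 (1987).
\end{thebibliography}

\end{document}
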